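\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\MA}{\mathcal{M}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\rf}{\mathrm{ref}}
\newcommand{\env}{\mathrm{env}}
\newcommand{\rmax}{\mathop{\widetilde{\max}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
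\title[Positive Ricci curvature without holomorphic functions]{Complete K\"ahler Orbifolds of Positive Ricci Curvature without Holomorphic Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct complete non-compact K\"ahler orbifolds of positive Ricci curvature on which every holomorphic function is constant. They are toric, with an infinite fan, and the metric solves a weighted real Monge--Amp\`ere equation in three variables. We also show that there is no toric example with a proper moment map whose local groups have bounded order. The question for general smooth manifolds remains open.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A K\"ahler form $\omega$ on an $n$-dimensional complex manifold or orbifold $X$ determines a hermitian metric $\omega^n$ on $-K_X$, whose curvature is $\Ric(\omega)$. If $X$ is compact, then by \cite{Yau78} it admits a K\"ahler form of positive Ricci curvature exactly when it is Fano.

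For complete non-compact $X$, positive curvature is expected to produce holomorphic functions. This is well understood for bisectional curvature; see \cite{NT03}, and the proof of Yau's uniformization conjecture announced in \cite{OAI26}. For Ricci curvature, Yau asked whether a complete K\"ahler manifold with $\Ric>0$ is Zariski open in a compact K\"ahler manifold \cite[Problem 71]{Yau92}. Mok \cite{Mok90} proved this assuming maximal volume growth, quadratic curvature decay and $\int_X\Ric(\omega)^n<\infty$. By Takayama \cite{Tak98}, a K\"ahler manifold with $\Ric>0$ is holomorphically convex once it has a smooth plurisubharmonic exhaustion.

Liu and Zhu \cite{LZ26} recently answered Yau's question negatively. Their example is a closed hypersurface of $\C^4$, so it is Stein. It leaves open a more basic question:
\begin{center}
\emph{If $X$ is complete and non-compact with $\Ric>0$,\\ must it carry a non-constant holomorphic function?}
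\end{center}
Strict positivity matters here, since the flat quotients of $\C^2$ found by Cousin \cite{Cou10} have only constant holomorphic functions. Our main result is that the answer is no for orbifolds.

\begin{alphthm}\label{thm:A}
For every $n\geq131$ there is a complete non-compact K\"ahler orbifold $(X,\omega)$ of dimension $n$ such that $\Ric(\omega)>0$ everywhere and every holomorphic function on $X$ is constant. Moreover, $(X,\omega)$ is toric and its moment map is proper.
\end{alphthm}

Here \emph{toric} means that $X$ is the toric variety of a possibly infinite simplicial fan, and that $\omega$ is invariant under the compact torus. To our knowledge, no complete example with positive Ricci curvature was known, smooth or not. The number $131$ comes from one barrier computation and has not been optimized.

Every local group of $X$ is finite, but their orders are unbounded. The second result shows that this is forced, and answers the question positively for toric manifolds with a proper moment map.

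\begin{alphthm}\label{thm:B}
Let $(X,\omega)$ be a non-compact toric K\"ahler orbifold with a proper moment map and $\Ric(\omega)\geq0$. If the orders of its local groups are bounded, for instance if $X$ is smooth, then some non-trivial character of the torus extends holomorphically to $X$.
\end{alphthm}

We do not settle the question for general smooth $X$. What Theorem~\ref{thm:A} says about that case is that a positive answer cannot come only from tools that apply equally to orbifolds, such as $L^2$ estimates for $\bar\partial$, volume comparison and the maximum principle.

The proof of Theorem~\ref{thm:A} goes as follows. Infinite fans go back to the Ricci flat examples of \cite{AKL89} and \cite{Got94}. We build one in $\R^3$ whose dual cone is a single irrational ray, so that there are no holomorphic functions, while keeping the anticanonical class positive. We then twist the toric threefold over a product of projective spaces. As in the generalized Calabi ansatz of \cite{Cal79}, \cite{CL24} and \cite{CTY24}, an invariant K\"ahler potential is a convex function $\psi$ of three logarithmic coordinates $(s,y,t)$, and prescribing its volume form means solving
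\begin{equation}\label{eq:main}
(\psi_s\psi_t)^{k-1}\det D^2\psi=e^{-\phi}.
\end{equation}
The infinitely many facets of the moment polyhedron, and the corresponding modifications of $\phi$, are confined to regions that are thin for an explicit product solution of \eqref{eq:main}. For large $k$ the weight makes these regions negligible. This gives barriers, in the logarithmic coordinates from above and in the moment coordinates from below. We never describe the metric in the thin regions. Instead we obtain it as a limit of compact orbifolds of almost non-negative Ricci curvature, and deduce completeness from their heat flows.

\subsection*{Organization}
The model solution and the barriers are in \S\ref{sec:model}, and \S\ref{sec:toric} contains facts about toric bundles. The orbifold is defined in \S\ref{sec:fan}. Theorem~\ref{thm:A} is proved in \S\ref{sec:metric} and Theorem~\ref{thm:B} in \S\ref{sec:bounded}. We end with two remarks in \S\ref{sec:concluding}.

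\subsection*{Notation}
\begin{itemize}[leftmargin=*]
\item We write $dd^c=\sqrt{-1}\partial\bar\partial$. On an orbifold, smoothness and positivity are understood in uniformizing charts.
\item Points of $\R^3$ are written $\xi=(s,y,t)$, and points of the dual space $p=(a,b,c)$.
\item $\rmax$ is the regularized maximum of \cite[Lemma I.5.18]{Dem}. It is smooth, convex and non-decreasing, and commutes with adding a constant to all arguments. It satisfies $\max\leq\rmax\leq\max+1$, and an argument lying at least $2$ below the maximum can be omitted.
\item Constants $C$ may change from line to line.
\end{itemize}

\section{The model solution}\label{sec:model}

\subsection{General setup}
Fix $k=65$, $n=2k+1=131$ and an irrational number $\alpha$. Theorem~\ref{thm:A} in higher dimensions follows from this case by taking the product with a projective space. On
\[E\coloneqq(\C^k\setminus0)\times\C^*\times(\C^k\setminus0)\ni(x,z,w)\]
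we use the functions
\[s=\log|x|^2+\alpha\log|z|^2,\qquad y=\log|z|^2,\qquad t=\log|w|^2.\]
The fibers of $\xi=(s,y,t)\colon E\to\R^3$ are the orbits of $U(k)\times U(1)\times U(k)$, and we identify invariant functions on $E$ with functions on $\R^3$. Scaling the three factors makes $E$ a principal bundle over $\PP^{k-1}\times\PP^{k-1}$ with group $\TT=(\C^*)^3$. Through $\xi$, the cocharacter lattice of $\TT$ becomes
\[N=\{(m+q\alpha,\,q,\,r): m,q,r\in\Z\}\subseteq\R^3.\]

The forms $\omega_x=dd^cs$ and $\omega_w=dd^ct$ are the pullbacks of the two Fubini--Study forms, and $dd^cy=0$. For a smooth function $f$ on $\R^3$ we therefore have
\[dd^cf=f_s\,\omega_x+f_t\,\omega_w+\sum_{i,l}f_{\xi_i\xi_l}\sqrt{-1}\,\partial\xi_i\wedge\bar\partial\xi_l.\]
This form is K\"ahler if and only if $f_s,f_t>0$ and $D^2f>0$. For a suitable constant multiple $\nu$ of $|x|^{-2k}|z|^{-2}|w|^{-2k}dV$, we obtain
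\begin{equation}\label{eq:ansatz}
\begin{gathered}
(dd^cf)^n=\MA(f)\,\nu,\qquad \MA(f)\coloneqq(f_sf_t)^{k-1}\det D^2f,\\
\Ric(e^{-\phi}\nu)=dd^c(\phi+ks+kt).
\end{gathered}
\end{equation}

\subsection{The product model}
Set
\[A=e^{s/4k},\quad Y=y^2/2,\quad B=\max(t,0)^{3/2},\qquad\psi_0=A+Y+B,\qquad\rho=1+\psi_0.\]
For $t>0$, $\MA(\psi_0)$ is a constant multiple of $e^{s/4}t^{(k-2)/2}$. So we can fix a smooth convex function $\chi$ on $\R$, with $-1/4\leq\chi'<0$, such that
\[\phi_0\coloneqq-s/4+\chi(t)\quad\text{satisfies}\quad\MA(\psi_0)=e^{-\phi_0}\text{ on }\{t\geq4k\}.\]
The function $\phi_0$ is not strictly convex, and we also use
\begin{equation}\label{eq:phi1}
\phi_1\coloneqq\log\big(e^{\phi_0}+e^{-s/4-t/2}(1+e^{s/2}+e^{y/2})\big).
\end{equation}
The four exponents are convex and their gradients are affinely independent, so $D^2\phi_1>0$. The gradient of $\phi_1$ lies in the simplex $S_*$ with vertices
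\[(-\tfrac14,0,0),\quad(-\tfrac14,0,-\tfrac12),\quad(\tfrac14,0,-\tfrac12),\quad(-\tfrac14,\tfrac12,-\tfrac12).\]

We call $\mathcal U\coloneqq\{\min(A,B)>\rho^{4/5}\}\subseteq\R^3$ the \emph{generic region}. On $\mathcal U$ we have
\begin{equation}\label{eq:generic}
0<s\leq4k\log\rho,\qquad|y|\leq\sqrt{2\rho},\qquad\rho^{8/15}<t\leq\rho^{2/3}.
\end{equation}
Hence $s+|y|=o(t)$ as $\xi\to\infty$ in $\mathcal U$, and there is a constant $C_0$ with
\begin{equation}\label{eq:error}
0\leq\phi_1-\phi_0\leq C_0\rho^{-2}\quad\text{on }\mathcal U.
\end{equation}

The gradient of $\psi_0$ identifies $\{t>0\}$ with $\{a,c>0\}$, where the Legendre transform of $\psi_0$ is
\[G_0(p)=4ka\,(\log(4ka)-1)+\tfrac12b^2+\tfrac4{27}c^3.\]
We use $(A,y,B)$ as coordinates on both sets, and define
\[L_2=A\partial_A^2+\partial_y^2+3B\partial_B^2+2\partial_B,\qquad L_1=k\partial_A+(k-2)\partial_B.\]
Since $a=A/4k$, $b=y$ and $c=\frac32B^{1/3}$, the chain rule gives
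\begin{equation}\label{eq:operators}
\begin{gathered}
\Delta_0f\coloneqq\tr_{dd^c\psi_0}dd^cf=L_2f+L_1f,\\
L_2f=\tr\big((D^2G_0)^{-1}D_p^2f\big),\qquad L_1f=-\ip{\nabla\phi_0}{\nabla_pf},
\end{gathered}
\end{equation}
the last identity holding where $t\geq4k$.

\subsection{Two barriers}
On $\{t>0\}$ put
\[h=\rho^{17}(AB)^{-9},\qquad H=A^{-1}+B^{-1}\geq4/\rho.\]

\begin{lemma}\label{lem:h}
We have $\Delta_0h\leq-\frac12Hh$, $L_1h\leq-Hh$ and $|L_2h|\leq CHh$. Moreover,
\begin{equation}\label{eq:Hh}
Hh\geq\rho^8\min(A,B)^{-10}.
\end{equation}
In particular, $Hh\geq\rho^{-2}$ everywhere and $Hh\geq1$ outside $\mathcal U$.
\end{lemma}

\begin{proof}
Let $\Gamma(f)=Af_A^2+f_y^2+3Bf_B^2$, so that $\Delta_0h/h=\Delta_0\log h+\Gamma(\log h)$. We have $\Delta_0\log A=(k-1)/A$, $\Delta_0\log B=(k-3)/B$ and $\Delta_0\log\rho\leq n/\rho$. Thus $\Delta_0\log h\leq2227/\rho-558H$. Also
\[\Gamma(\log h)\leq3\Big[A\Big(\frac{17}\rho-\frac9A\Big)^2+Y\Big(\frac{17}\rho\Big)^2+B\Big(\frac{17}\rho-\frac9B\Big)^2\Big]\leq243H-\frac{969}\rho.\]
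Adding, $\Delta_0h/h\leq1258/\rho-315H\leq-H/2$. Similarly $L_1h/h\leq2176/\rho-567H\leq-H$. The bound for $L_2h$ follows by direct differentiation, and \eqref{eq:Hh} follows from $\max(A,B)\leq\rho$.
\end{proof}

The second barrier blows up on the boundary of a slightly smaller region. For a large constant $\Lambda$, put
\[g=\Lambda+\rho^{4/5},\qquad\mathcal B=\{\min(A,B)>g\}.\]
We regard $\mathcal B$ as a set of points $p$. We take $\Lambda$ so large that $t>4k$ and $a,c>1$ on $\mathcal B$. Taking $A=Y=B$ large, we see that $\mathcal B$ contains pairs $(a,\pm b,c)$ with $a,b,c$ all arbitrarily large.

\begin{lemma}\label{lem:W}
For $\Lambda$ large there is a $C^2$ function $W\geq0$ on $\mathcal B$, tending to $+\infty$ at $\partial\mathcal B$, such that
\begin{equation}\label{eq:W}
3\log\big(1+\tfrac13(L_2W+\vartheta)\big)+L_1W\leq|\vartheta|
\end{equation}
at every point of $\mathcal B$ and for every real $\vartheta$ for which the logarithm is defined.
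\end{lemma}

\begin{proof}
For $r>1$ let $\kappa(r)=\max(2-r,0)^3/(r-1)$. Then $0\leq\kappa\leq-\kappa'$ and $|\kappa''|\leq C(1+|\kappa'|)^2$. Set
\[W=K'h+g\kappa(A/g)+g\kappa(B/g),\]
with $K'$ to be chosen. On $\mathcal B$ the derivative $g'=dg/d\rho$ is at most $\Lambda^{-1/5}$. With $r=A/g$ we have $0\leq\kappa-r\kappa'\leq3|\kappa'|$, so for large $\Lambda$,
\[L_1\big(g\kappa(A/g)\big)=k\kappa'+(2k-2)g'(\kappa-r\kappa')\leq-|\kappa'|.\]
Where $r\leq2$ we have $\Gamma(A)+\Gamma(g)\leq Cg$ and $|L_2A|+|L_2g|\leq C$. Hence
\[\big|L_2\big(g\kappa(A/g)\big)\big|\leq C(|\kappa''|+|\kappa'|).\]
Both inequalities also hold with $B$ in place of $A$. Writing $F=K'Hh+|\kappa'(A/g)|+|\kappa'(B/g)|$, Lemma~\ref{lem:h} now gives
\[L_1W\leq-F,\qquad|L_2W|\leq C(1+F)^2,\]
with $C$ independent of $K'$.

If $\min(A,B)\leq2g$, then $F\geq K'(2\Lambda+2)^{-10}$ by \eqref{eq:Hh}. For large $K'$ it follows that $3\log(1+\frac13|L_2W|)+L_1W\leq0$, which implies \eqref{eq:W}. If $\min(A,B)>2g$, then $L_2W+L_1W=K'\Delta_0h\leq0$, and \eqref{eq:W} follows from $\log(1+r)\leq r$.
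\end{proof}

\section{Interlude: potentials on toric bundles}\label{sec:toric}

We recall toric bundles over a homogeneous base, as used for instance in \cite{PS10}, in a form that allows infinite fans.

\subsection{Charts}
Let $\Sigma$ be a countable simplicial fan for the lattice $N$, with primitive ray generators $u_i$ and with all maximal cones of dimension three. We identify a maximal cone with its triple $I$ of indices and write $I\in\Sigma$. Let $X_\Sigma\supseteq E$ be the bundle over $\PP^{k-1}\times\PP^{k-1}$ associated with $E$ whose fiber is the toric variety of $\Sigma$. Our sign convention is that the divisor $D_i$ is reached as $\xi\to\infty$ in the direction $u_i$.

The orbifold $X_\Sigma$ is covered by the open sets $X_I=X_\Sigma\setminus\bigcup_{l\notin I}D_l$. Over a small open subset $V$ of the base, $X_I$ is the quotient of $V\times\C^3$ by the finite group $N/\sum_{i\in I}\Z u_i$. Let $(e_i)_{i\in I}$ be the basis dual to $(u_i)_{i\in I}$, and $\zeta_i$ the coordinates on $\C^3$. Then
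\[\|\zeta_i\|^2\coloneqq e^{-\ip{e_i}{\xi}}\]
is $|\zeta_i|^2$ times a smooth positive function on $V$.

\subsection{Potentials}
Given real numbers $\lambda_i$, put $\ell_i(p)=\lambda_i-\ip{p}{u_i}$ and $\Pi=\bigcap_i\{\ell_i\geq0\}$. Let $v_I$ be the common zero of the $\ell_i$ with $i\in I$, and assume $\ell_l(v_I)>0$ for all $l\notin I$. For every $p$,
\begin{equation}\label{eq:linear}
\ip{p-v_I}{\xi}=\sum_{i\in I}\ell_i(p)\log\|\zeta_i\|^2.
\end{equation}

\begin{definition}
A smooth function $f$ on $\R^3$ is a \emph{partial potential} for $\Pi$ if each $f-\ip{v_I}{\xi}$ extends to a continuous map $X_I\to[-\infty,\infty)$, the extension is smooth where it is finite, and $dd^cf$ extends to a K\"ahler form there. It is a \emph{potential} if the extensions are finite everywhere.
\end{definition}

The regularized maximum of finitely many partial potentials is a partial potential, and it is finite wherever one of them is. The basic examples are the following.

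\begin{lemma}\label{lem:local}
Let $p=(a,b,c)\in\Pi$ with $a,c>0$, and let $I\in\Sigma$. Suppose that, for small $\delta>0$, every $\ell_l$ with $l\notin I$ is positive on the simplex $S_p$ with vertices $p$ and $p-\delta e_i$, $i\in I$. Then for small $\delta$,
\[f_p\coloneqq\ip{p}{\xi}+\delta\log\Big(1+\sum_{i\in I}\|\zeta_i\|^2\Big)\]
is a partial potential with gradient in $S_p$. It is finite off the divisors $D_l$ with $\ell_l(p)>0$. On $X_I$, the form $dd^cf_p$ extends to a K\"ahler form of bounded curvature.
\end{lemma}

\begin{proof}
The form $dd^c\log(1+\sum\|\zeta_i\|^2)$ extends smoothly to $V\times\PP^3$ and is positive along the fibers. So for small $\delta$,
\[dd^cf_p=a\,\omega_x+c\,\omega_w+\delta\,dd^c\log\Big(1+\sum\|\zeta_i\|^2\Big)\]
extends to a K\"ahler form on $V\times\PP^3$. The curvature bound follows because the base is compact. The remaining assertions on $X_I$ follow from \eqref{eq:linear}. In another chart $X_J$, with coordinates $\zeta_l'$, we have
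\begin{equation}\label{eq:decay}
f_p-\ip{v_J}{\xi}\leq C+\max_{p'\in S_p}\sum_{l\in J}\ell_l(p')\log\|\zeta'_l\|^2,
\end{equation}
which tends to $-\infty$ along each $D_l$ with $l\notin I$.
\end{proof}

If $\Sigma$ is finite and complete and $f$ is a potential, then $f$ differs from the support function of the polytope $\Pi$ by a bounded function. So $\nabla f$ is a diffeomorphism onto the interior of $\Pi$, and the Legendre transform of $f$ is continuous on $\Pi$.

\subsection{Volume forms}\label{sec:volume}
Let $P$ be the set $\Pi$ obtained by taking all $\lambda_i=1$. We call $\phi$ a (partial) \emph{Ricci potential} if $\phi+ks+kt$ is a (partial) potential for $P+(k,0,k)$. In a chart, $\nu$ is $\prod|\zeta_i|^{-2}$ times a smooth volume form. By \eqref{eq:ansatz} and \eqref{eq:linear}, a Ricci potential $\phi$ therefore gives a smooth volume form $e^{-\phi}\nu$ on $X_\Sigma$ with positive Ricci form.

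\section{An infinite fan}\label{sec:fan}

\subsection{The rays}
Let $\Sigma_2$ consist of the triple $\{0,1,2\}$, and let
\[\Sigma_{j+1}=\Sigma_j\cup\big\{\{0,j-1,j+1\},\ \{j-1,j,j+1\}\big\}.\]
Put $u_0=(0,0,-1)$ and $u_1=(-1,0,0)$. For $j\geq1$ we write $u_j=(-d_j,q_j,r_j)$. For a triple $I$, the point $p_I$ is defined by $\ip{p_I}{u_i}=1$ for $i\in I$.

\begin{proposition}\label{prop:rays}
There are primitive vectors $u_2,u_3,\ldots\in N$ such that, for every $j\geq2$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $d_{j-1}<d_j<2$, $(-1)^jq_j\geq j$ and $r_j\geq j|q_j|$;
\item $u_{j+1}=\gamma_1u_{j-1}-\gamma_2u_j-\gamma_0u_0$ for some $\gamma_0,\gamma_1,\gamma_2>0$;
\item for $I\in\Sigma_j$, the point $p_I$ lies in $\{c<0\}$ and satisfies $\ip{p_I}{u_{j+1}}<1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\alpha$ is irrational, every open interval contains numbers $m+q\alpha$ with $q$ of either prescribed sign and $|q|$ arbitrarily large. Choose a primitive $u_2$ satisfying (i). Note that $p_I$ has $c=-1$ whenever $0\in I$.

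Suppose $u_0,\dots,u_j$ have been chosen. Let $p^*=(a^*,b^*,0)$ solve $\ip{p^*}{u_{j-1}}=\ip{p^*}{u_j}=1$. Then
\[(q_jd_{j-1}-q_{j-1}d_j)\,b^*=d_{j-1}-d_j<0,\]
so $b^*$ has the sign $(-1)^{j+1}$. Choose $d_{j+1}\in(d_j,2)$, with $q_{j+1}$ of this sign and $|q_{j+1}|\geq j+1$ very large. Then $-d_{j+1}a^*+q_{j+1}b^*>1$, and
\[(-d_{j+1},q_{j+1})=\gamma_1(-d_{j-1},q_{j-1})-\gamma_2(-d_j,q_j)\quad\text{with }\gamma_1,\gamma_2>0.\]
Now take for $r_{j+1}$ a very large prime. Then $u_{j+1}$ is primitive and (i) and (ii) hold. The inequalities in (iii) hold too, because the finitely many $p_I$ with $I\in\Sigma_j$ have $c<0$.

By (ii), each of the two new triples is linearly independent. It remains to check that $p_{\{j-1,j,j+1\}}$ has $c<0$. This point lies on the line $\ip{p}{u_{j-1}}=\ip{p}{u_j}=1$, along which $\ip{p}{u_{j+1}}=\gamma_1-\gamma_2+\gamma_0c$. This function of $c$ is increasing, and its value at $c=0$ is $\ip{p^*}{u_{j+1}}>1$. So it takes the value $1$ at some $c<0$.
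\end{proof}

\begin{lemma}\label{lem:poly}
Let $(\lambda_i)_{i\geq0}$ be real numbers such that $\ell_{j+1}(v_I)>0$ for all $j\geq2$ and $I\in\Sigma_j$. Then $\Pi_j=\bigcap_{i\leq j}\{\ell_i\geq0\}$ is a simple polyhedron with vertices $v_I$, $I\in\Sigma_j$. It has three unbounded edges, cut out by the pairs $\{0,j-1\}$, $\{j-1,j\}$ and $\{0,j\}$.
\end{lemma}

\begin{proof}
This is clear for $j=2$. Assume it for $j$. By Proposition~\ref{prop:rays}(ii), $\ip{\cdot}{u_{j+1}}$ increases along the first two unbounded edges and decreases along the third. So the new half-space keeps all the old vertices in its interior, and creates exactly the simple vertices indexed by $\{0,j-1,j+1\}$ and $\{j-1,j,j+1\}$. The unbounded edges of $\Pi_{j+1}$ correspond to the pairs contained in only one triple. These are $\{0,j\}$, $\{j,j+1\}$ and $\{0,j+1\}$.
\end{proof}

The lemma applies to $\lambda_i=1$ by Proposition~\ref{prop:rays}(iii). Hence each $\Sigma_j$ is a fan, namely the normal fan of the resulting polyhedron $P_j$. We define
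\[\Sigma=\bigcup_j\Sigma_j,\qquad X_j=X_{\Sigma_j},\qquad X=X_\Sigma=\bigcup_jX_j.\]
As a strictly increasing union of open subsets, $X$ is non-compact. It is toric for the action of $(\C^*)^n$ on the coordinates of $E$.

\subsection{Holomorphic functions}

\begin{proposition}\label{prop:nofunctions}
Every holomorphic function on $X$ is constant.
\end{proposition}

\begin{proof}
Expand the function in a Fourier series under the compact torus of $\TT$. Each component is holomorphic on $X$. Suppose the component of weight $p=(a,b,c)\in N^\vee$ is non-zero. In $X$, every orbit of the cocharacter $u_j$ in $E$ has a limit on $D_j$, so $\ip{p}{u_j}\leq0$ for all $j$. That is,
\[c\geq0,\qquad q_jb+r_jc\leq d_ja\quad(j\geq1).\]
Dividing by $r_j$ and letting $j\to\infty$ gives $c=0$. Since $q_j$ is unbounded in both directions, $b=0$. Finally, $p\in N^\vee$ means $a\in\Z$ and $a\alpha\in\Z$, so $a=0$. The function is thus $\TT$-invariant, and descends to the compact base.
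\end{proof}

\section{Complete metrics of positive Ricci curvature}\label{sec:metric}

\subsection*{Outline}
The metric on $X$ is constructed as follows.
\begin{enumerate}[label=Step \arabic*:,leftmargin=*]
\item Choose a moment polyhedron $Q$ and a Ricci potential $\phi$ that match the model on the generic region.
\item Solve a perturbation of \eqref{eq:main} on a compactification of each $X_j$.
\item Trap these solutions between the barriers of \S\ref{sec:model}.
\item Extend the estimates up to the divisors and pass to a smooth limit.
\item Prove that the limit is complete.
\end{enumerate}

\subsection*{Step 1: The K\"ahler class and the volume form}
Put $\lambda_0=\lambda_1=-1$, so that $\ell_0=c-1$ and $\ell_1=a-1$. On $\mathcal B$ we have $a\geq\rho^{4/5}/4k$ and $|b|+c\leq C\rho^{1/2}$. Since $d_j\geq1$, each $\ip{\cdot}{u_j}$ is therefore bounded above on $\mathcal B$. We choose $\lambda_2,\lambda_3,\dots$ successively so large that the hypothesis of Lemma~\ref{lem:poly} holds and
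\begin{equation}\label{eq:lambda}
\ell_j>0\text{ on }\mathcal B,\qquad\lambda_j\geq j|u_j|.
\end{equation}
Write $Q_j=\bigcap_{i\leq j}\{\ell_i\geq0\}$ and $Q=\bigcap_jQ_j$. By \eqref{eq:lambda}, $Q$ agrees with $Q_j$ on any given ball once $j$ is large. So $Q$ is a locally finite simple polyhedron with normal fan $\Sigma$, and it contains $\mathcal B$ in its interior. From now on, $\ell_i$ and $v_I$ refer to $Q$.

\begin{construction}[The Ricci potential]\label{cons:phi}
On $S_*$ we have $\ip{p}{u_i}\leq1/2$ for all $i$. By the estimate \eqref{eq:decay} with $S_*$ in place of $S_p$, the function $\phi_1$ is a partial Ricci potential, finite exactly on $X_1\coloneqq E$.

For $I\in\Sigma$ let
\[\phi_I=\ip{p_I}{\xi}+\delta_I\log\Big(1+\sum_{i\in I}\|\zeta_i\|^2\Big),\]
whose gradient lies in a small simplex $S_I$ at $p_I$. For small $\delta_I$ we have $c<0$ on $S_I$, and $\ip{\cdot}{u_l}<1$ on $S_I$ for all $l\notin I$. Indeed, for large $l$ the latter follows from $c<0$ and $r_l\geq l|q_l|$, and the remaining conditions are finite in number. As $a,c\geq-1$ on $P$, Lemma~\ref{lem:local} shows that $\phi_I$ is a partial Ricci potential, finite on $X_I$. By \eqref{eq:generic} and $c<0$, the difference $\phi_I-\phi_1$ is bounded above on $\mathcal U$.

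Choose compact sets $K_j\subseteq X_{j-1}$ such that every compact subset of $X$ lies in $K_j$ for all large $j$. For $j\geq2$ define
\[\phi_j=\rmax\big(\phi_{j-1},\ (\phi_I-R_j)_{I\in\Sigma_j\setminus\Sigma_{j-1}}\big),\]
where $\Sigma_1=\emptyset$, and $R_j$ is so large that $\phi_j=\phi_{j-1}$ on $\mathcal U$ and on $K_j$. Then $\phi_j$ is a partial Ricci potential, finite on $X_j$, with
\begin{equation}\label{eq:phij}
\phi_j\geq\phi_1\geq\phi_0\text{ on }\R^3,\qquad\phi_j=\phi_1\text{ on }\mathcal U.
\end{equation}
The sequence is locally stationary on $X$, and its limit $\phi$ is a Ricci potential.
\end{construction}

\subsection*{Step 2: Compact approximations}
Fix $j\geq3$ and put $\varepsilon=1/j$. In Steps 2 and 3, $T$ is a large parameter, and constants $C_j$ may depend on $j$ but not on $T$.

Choose an integer $r\geq1$ so large that $u_\infty=(1,0,r)$ is negative on $S_*$ and on $S_I$ for all $I\in\Sigma_j$. By Proposition~\ref{prop:rays}(ii), $-u_\infty=u_1+ru_0$ is interior to the support of $\Sigma_j$. So $\ip{\cdot}{u_\infty}$ increases along the three unbounded edges in Lemma~\ref{lem:poly}. For large $T$, the sets
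\[\bar P=P_j\cap\{\ip{p}{u_\infty}\leq1\},\qquad\bar Q=Q_j\cap\{\ip{p}{u_\infty}\leq T\}\]
are therefore simple polytopes with the same normal fan. This fan defines a compact orbifold $\bar X_j\supseteq X_j$, independent of $T$.

By the choice of $r$, $\phi_j$ is also a partial Ricci potential on $\bar X_j$. Fix a Ricci potential $\phi^\circ$ on $\bar X_j$, for instance a regularized maximum of the functions of Lemma~\ref{lem:local} at the vertices. Then
\[\bar\phi=\rmax(\phi_j,\ \phi^\circ-T^3)\]
is a Ricci potential on $\bar X_j$. Since $\phi_0$, $\phi_j$ and $\phi^\circ$ are Lipschitz, for large $T$ we have
\begin{equation}\label{eq:phibar}
\bar\phi=\phi_j\text{ on }K_{j+1}\text{ and on }\{|\xi|\leq T^3/C_j\},\qquad\bar\phi-\phi_0\leq C_j(1+|\xi|).
\end{equation}

Next, consider the envelope of the model,
\[\psi_\env(\xi)=\max_{p\in\bar Q}\big(\ip{p}{\xi}-G_0(p)\big)\leq\psi_0(\xi).\]

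\begin{lemma}
There is a potential $\psi_\rf$ for $\bar Q$ with $|\psi_\rf-\psi_\env|\leq2$.
\end{lemma}

\begin{proof}
For $p\in\bar Q$, take $f_p$ as in Lemma~\ref{lem:local}, using a vertex of the smallest face containing $p$. For small $\delta$,
\[\ip{p}{\xi}-G_0(p)\leq f_p-G_0(p)\leq\psi_\env+1.\]
With the convention $0\cdot\infty=0$, the right side of \eqref{eq:linear} is upper semicontinuous on $\bar Q\times X_I$. So $\psi_\env-\ip{v_I}{\xi}$ extends to a finite upper semicontinuous function on $X_I$, and the maximum defining it is attained at every point. Hence the open sets $\{f_p-G_0(p)>\psi_\env-1\}$ cover $\bar X_j$. Take the regularized maximum of the functions $f_p-G_0(p)$ belonging to a finite subcover.
\end{proof}

The Aubin--Yau theorem \cite{Aub78,Yau78} holds on compact K\"ahler orbifolds; see \cite{Fau19}. It says that for a K\"ahler form $\theta$, a smooth volume form $\mu$ and $\varepsilon>0$, the equation $(\theta+dd^cu)^n=e^{\varepsilon u}\mu$ has a unique smooth solution with $\theta+dd^cu>0$. We apply it to $dd^c\psi_\rf$ and $e^{-\bar\phi}\nu$. By uniqueness the solution is invariant, so we obtain a potential $\psi_j$ for $\bar Q$ with
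\begin{equation}\label{eq:approx}
\MA(\psi_j)=e^{\varepsilon(\psi_j-\psi_\rf)-\bar\phi}.
\end{equation}
This is the perturbation used in \cite{TY90}. The K\"ahler form $\omega_j=dd^c\psi_j$ satisfies
\begin{equation}\label{eq:ricci}
\Ric(\omega_j)=\Ric(e^{-\bar\phi}\nu)+\varepsilon\,dd^c\psi_\rf-\varepsilon\omega_j\geq-\varepsilon\omega_j.
\end{equation}
Let $G_j$ be the Legendre transform of $\psi_j$. From the definition of $\psi_\env$,
\begin{equation}\label{eq:dual}
(\psi_j-\psi_\rf)(\xi)\leq(G_0-G_j)(p)+2\quad\text{whenever }\xi=\nabla G_j(p).
\end{equation}

\begin{lemma}\label{lem:crude}
We have $G_j-G_0\leq C_jT^3$ on $\bar Q$.
\end{lemma}

\begin{proof}
Fix one value $T'$ of the parameter and a potential $\psi'$ for the corresponding polytope. Let $\psi''=m^{-1}\log\sum_ve^{m\ip{v}{\xi}}$, where $v$ runs over the vertices of the rational simplex
\[\{\ip{p}{u_i}\leq0\text{ for }i\leq j,\ \ip{p}{u_\infty}\leq1\},\]
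and $m$ is a sufficiently divisible integer. Then $dd^c\psi''\geq0$, and $\psi^\circ=\psi'+(T-T')\psi''$ is a potential for $\bar Q$. At a minimum point of $\psi_j-\psi^\circ$ on $\bar X_j$,
\[\omega_j^n\geq(dd^c\psi')^n\geq C_j^{-1}e^{-\phi^\circ}\nu\geq C_j^{-1}e^{-T^3}e^{-\bar\phi}\nu.\]
So $\psi_j-\psi_\rf\geq-C_jT^3$ at that point. Since $|G_0|\leq C_jT^3$ on $\bar Q$, both $\psi_\rf$ and $\psi^\circ$ are within $C_jT^3$ of the support function of $\bar Q$. Hence $\psi_j$ is everywhere at least this support function minus $C_jT^3$, and the lemma follows.
\end{proof}

\subsection*{Step 3: Comparison with the model}

\begin{proposition}\label{prop:upper}
There is a constant $K$, independent of $j$, such that for all large $T$,
\[\psi_j\leq\psi_0+Kh+2\quad\text{on }\{t>0\}.\]
\end{proposition}

\begin{proof}
The function $\psi_0+Kh$ grows superlinearly and blows up as $t\to0$, while $\psi_j$ is Lipschitz. So $\psi_j-\psi_0-Kh$ attains its maximum at some $\xi$. Suppose this maximum exceeds $2$. At $\xi$ we have $0<dd^c\psi_j\leq dd^c(\psi_0+Kh)$. Taking traces and using Lemma~\ref{lem:h} gives $Hh<2n/K$. For large $K$ this forces $\xi\in\mathcal U$ and $\rho$ large, so that $t\geq4k$.

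By the inequality of arithmetic and geometric means,
\[\MA(\psi_j)\leq e^{K\Delta_0h}\MA(\psi_0)\leq e^{-K/(2\rho^2)-\phi_0}\quad\text{at }\xi.\]
Since $\psi_j>\psi_0+2\geq\psi_\rf$ at $\xi$, equation \eqref{eq:approx} gives
\begin{equation}\label{eq:touch}
0<\varepsilon(\psi_j-\psi_\rf)\leq\bar\phi-\phi_0-\frac{K}{2\rho^2}.
\end{equation}
Take $K\geq2C_0$. Then \eqref{eq:error} and \eqref{eq:phij} show that $\bar\phi(\xi)\neq\phi_j(\xi)$, so $|\xi|\geq T^3/C_j$ by \eqref{eq:phibar}. By \eqref{eq:generic} we have $\psi_j(\xi)\geq t^{3/2}\geq|\xi|^{3/2}/C$, whereas $\psi_\rf(\xi)\leq C_jT|\xi|$. Now \eqref{eq:touch} and \eqref{eq:phibar} give $|\xi|^{1/2}\leq C_jT$. This is a contradiction for large $T$.
\end{proof}

\begin{proposition}\label{prop:lower}
Let $\eta=\rho^5/T$. For all large $T$,
\[G_j\leq G_0+W+\eta+3\quad\text{on }\mathcal B\cap\bar Q.\]
\end{proposition}

\begin{proof}
On the facet $\ip{p}{u_\infty}=T$ we have $\rho\geq T/C_j$, so $\eta\geq T^4/C_j$, and the inequality holds there by Lemma~\ref{lem:crude}. It also holds near $\partial\mathcal B$, and $\mathcal B$ meets no other facet. So if it fails, then $G_j-G_0-W-\eta$ has a maximum greater than $3$ at an interior point $p$.

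Put $\xi=\nabla G_j(p)$ and $\xi_0=\nabla G_0(p)$, so that $\xi-\xi_0=\nabla_p(W+\eta)$. By \eqref{eq:dual}, $(\psi_j-\psi_\rf)(\xi)<-(\eta+1)$. The weight $(ac)^{k-1}$ is the same in $\MA(\psi_j)(\xi)$ and $\MA(\psi_0)(\xi_0)$. Using $\bar\phi\geq\phi_0$, the convexity of $\phi_0$ and \eqref{eq:operators}, we get
\begin{align*}
\log\frac{\det D^2G_j}{\det D^2G_0}(p)&=-\varepsilon(\psi_j-\psi_\rf)(\xi)+\bar\phi(\xi)-\phi_0(\xi_0)\\
&>\varepsilon(\eta+1)-L_1W-L_1\eta.
\end{align*}
On the other hand, $0<D^2G_j\leq D^2(G_0+W+\eta)$ at $p$. By \eqref{eq:operators} and Lemma~\ref{lem:W},
\[\log\frac{\det D^2G_j}{\det D^2G_0}(p)\leq3\log\big(1+\tfrac13(L_2W+L_2\eta)\big)\leq-L_1W+|L_2\eta|.\]
Therefore $\varepsilon(\rho^5/T+1)<|L_1\eta|+|L_2\eta|\leq C\rho^4/T$. This fails for every $\rho\geq1$ once $T$ is large.
\end{proof}

For each $j$ we now fix $T=T_j\geq j|u_\infty|$ so large that everything above holds.

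\subsection*{Step 4: Passing to the limit}
From now on, constants $C$ are independent of $j$, and $j$ is large. Since $\psi_j$ increases with $t$, Proposition~\ref{prop:upper} bounds $\psi_j$ from above on every ball of $\R^3$. Consequently, for every $R$,
\begin{equation}\label{eq:superlinear}
G_j(p)\geq R|p|-C_R.
\end{equation}
Proposition~\ref{prop:lower} bounds $G_j$ from above at each point of $\mathcal B$. We extend this to all of $Q$ by a Sobolev estimate for the Legendre transform, a device from \cite{WZ04} and \cite{BB13}.

\begin{lemma}\label{lem:G}
For every $R$, the functions $G_j$ are uniformly bounded on $Q(R)\coloneqq Q\cap\{|p|\leq R\}$.
\end{lemma}

\begin{proof}
We may assume that the interior of $Q(R)$ meets $\mathcal B$. Choose $p_\pm=(a',\pm b',c')\in\mathcal B$ with $a',b',c'>R$. If $p$ is interior to $Q(R)$ and $\xi=\nabla G_j(p)$, then
\[\ip{p_\pm-p}{\xi}\leq G_j(p_\pm)-G_j(p)\leq C.\]
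So $\xi$ lies in the fixed set
\[\mathcal R=\{a's+b'|y|+c't\leq R|\xi|+C\}.\]
No asymptotic direction of $\mathcal R$ lies in $\{s\geq0,\ t\geq0\}$. By \eqref{eq:phi1},
\[\phi_1\geq\max(-s/4,\ s/4-t/2)-C\log(2+|\xi|),\]
and this maximum is positive outside $\{s\geq0,\ t\geq0\}$. Hence $\phi_1\geq|\xi|/C-C$ on $\mathcal R$.

At the points $\xi$ under consideration, $\psi_j-\psi_\rf\leq C$ by \eqref{eq:dual} and \eqref{eq:superlinear}. As $a,c\geq1$ on $Q$, equation \eqref{eq:approx} gives $\det D^2\psi_j\leq Ce^{-\phi_1}$ there. Changing variables,
\[\int_{Q(R)}|\nabla G_j|^4\,dp\leq C\int_{\mathcal R}|\xi|^4e^{-\phi_1}\,d\xi\leq C.\]
Morrey's inequality on the convex body $Q(R)\subseteq\R^3$ bounds the oscillation of $G_j$, and $G_j$ is bounded at a point of $\mathcal B\cap Q(R)$.
\end{proof}

Fix $I\in\Sigma$. Let $f=f_{v_I}$ be the function of Lemma~\ref{lem:local} for $Q$, and put $\theta=dd^cf$ on $X_I$. Lemma~\ref{lem:G} on the simplex $S_{v_I}$ gives
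\begin{equation}\label{eq:above-f}
\psi_j\geq f-C\quad\text{on }\R^3.
\end{equation}
The function $\psi_j-\ip{v_I}{\xi}$ is non-increasing in the directions $u_i$ with $i\in I$. So $\psi_j-f$ is also uniformly bounded above on compact subsets of $X_I$. The same two bounds hold for $\psi_\env$, by its definition, and hence for $\psi_\rf$. By \eqref{eq:phibar} and \eqref{eq:approx},
\begin{equation}\label{eq:volconv}
\omega_j^n\to e^{-\phi}\nu\quad\text{locally uniformly on }X.
\end{equation}

\begin{lemma}\label{lem:C2}
On each compact subset of $X_I$ we have $C^{-1}\theta\leq\omega_j\leq C\theta$.
\end{lemma}

\begin{proof}
By \eqref{eq:ricci}, the curvature bound for $\theta$ and the Chern--Lu inequality \cite{Lu68},
\[\Delta_{\omega_j}\log\tr_{\omega_j}\theta\geq-1-C\,\tr_{\omega_j}\theta\quad\text{on }X_I,\]
where $\Delta_{\omega_j}=\tr_{\omega_j}dd^c$. Following Tsuji \cite{Tsu88}, consider $F=\log\tr_{\omega_j}\theta-M(\psi_j-f)$. For a large constant $M$,
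\[\Delta_{\omega_j}F\geq\tr_{\omega_j}\theta-1-Mn.\]

We claim that $M$ can be chosen independently of $j$ so that $F\to-\infty$ along $\bar X_j\setminus X_I$. Take a point of this set in a chart $X_J$ with coordinates $\zeta_l'$. Let $J_0\neq\emptyset$ be the set of $l\in J\setminus I$ such that $\zeta_l'$ vanishes at the point. With a common trivialization of $E$ we have $\zeta_i=\prod_{l\in J}(\zeta'_l)^{\ip{e_i}{u_l}}$, and the exponents with $l\in I$ are $0$ or $1$. Since $\theta$ is at most a multiple of the Euclidean metric of $V\times\C^3$, near the point
\[\log\tr_{\omega_j}\theta\leq-C\sum_{l\in J_0}|u_l|\log|\zeta'_l|^2+O(1),\]
where $C$ depends only on $I$. By \eqref{eq:lambda} and $T_j\geq j|u_\infty|$, we have $\ell_l\geq|u_l|/C$ on $S_{v_I}$ for all $l\notin I$, including $l=\infty$. So \eqref{eq:decay} gives
\[\psi_j-f\geq-C^{-1}\sum_{l\in J_0}|u_l|\log|\zeta'_l|^2+O(1).\]
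Only the terms $O(1)$ depend on $j$, and the claim follows.

Thus $F$ attains its maximum in $X_I$, and $\tr_{\omega_j}\theta\leq1+Mn$ at that point. By \eqref{eq:above-f}, $F\leq C$ everywhere. This gives the lower bound for $\omega_j$, and \eqref{eq:volconv} then gives the upper bound.
\end{proof}

After passing to a subsequence, $\psi_j-f$ converges in $C^1_{\mathrm{loc}}$ on each $X_I$. The limit $\psi$ of the $\psi_j$ solves $(dd^c\psi)^n=e^{-\phi}\nu$ in the sense of Bedford--Taylor, and $dd^c\psi$ satisfies the bounds of Lemma~\ref{lem:C2}. By \cite{Wan12}, a continuous plurisubharmonic function with bounded Laplacian and positive H\"older continuous Monge--Amp\`ere density has H\"older continuous second derivatives. Schauder theory in the uniformizing charts then gives smoothness. So
\[\omega\coloneqq dd^c\psi\]
is a K\"ahler form on $X$ with $\omega^n=e^{-\phi}\nu$, and $\Ric(\omega)>0$ by \S\ref{sec:volume}.

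\subsection*{Step 5: Completeness}

\begin{lemma}\label{lem:proper}
For every $R$, the set $\{|\nabla\psi|\leq R\}\subseteq E$ is relatively compact in $X$. In particular, the moment map of $\omega$ is proper.
\end{lemma}

\begin{proof}
Every point of $Q(R)$ lies in the relative interior of a face of $Q$, and this face has a vertex $v_I$. For all nearby $p\in Q$ and small $\delta$, the points $p-\delta e_i$ with $i\in I$ lie in $Q(R+1)$. By compactness, one $\delta$ and finitely many $I$ suffice for all $p\in Q(R)$.

The Legendre transform $G$ of $\psi$ is bounded on $Q(R+1)$, by Lemma~\ref{lem:G} and $G\geq-\psi(0)$. If $p=\nabla\psi(\xi)\in Q(R)$, then for the corresponding $I$ and each $i\in I$,
\[\delta\log\|\zeta_i\|^2=\ip{-\delta e_i}{\xi}\leq G(p-\delta e_i)-G(p)\leq C.\]
These inequalities define a compact subset of $X_I$.
\end{proof}

\begin{proposition}\label{prop:complete}
The metric $\omega$ is complete.
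\end{proposition}

\begin{proof}
Let $\mathsf H_\tau=e^{\tau\Delta_{\omega_j}}$ be the heat semigroup of the compact orbifold $\bar X_j$. Let $0\leq\varphi\leq1$ and $u=\mathsf H_\tau\varphi$. By Bochner's formula and \eqref{eq:ricci},
\[(\partial_\tau-\Delta_{\omega_j})(\tau|\partial u|^2+u^2)\leq(\varepsilon\tau-1)|\partial u|^2.\]
The maximum principle gives
\begin{equation}\label{eq:gradient}
|\partial\mathsf H_\tau\varphi|^2_{\omega_j}\leq1/\tau\quad\text{for }0<\tau\leq j,
\end{equation}
first for smooth $\varphi$, and then for continuous $\varphi$ by approximation.

For $\xi'\in\R^3$, with $p'=\nabla\psi_j(\xi')$, put
\[\beta_{\xi'}(\xi)=\psi_j(\xi)-\ip{p'}{\xi}+G_j(p').\]
This function is non-negative and proper on $E$, and vanishes at $\xi'$. It satisfies $\Delta_{\omega_j}\beta_{\xi'}\leq n$, because $dd^c\ip{p'}{\xi}\geq0$. Its truncations $\min(\beta_{\xi'},m)$ satisfy the same inequality weakly on all of $\bar X_j$. Letting $m\to\infty$, we obtain
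\begin{equation}\label{eq:heat}
(\mathsf H_\tau\beta_{\xi'})(\xi')\leq n\tau.
\end{equation}

Fix $\tau>0$, and set
\[\varphi_j=\min\Big(\frac{\beta_0}{4n\tau},\,1\Big),\qquad U_j=\mathsf H_\tau\varphi_j.\]
By \eqref{eq:heat}, $U_j(0)\leq1/4$. Since $\psi_j\to\psi$ in $C^1_{\mathrm{loc}}$ and $\psi$ is strictly convex, the convex sets $\{\varphi_j<1\}$ lie in a fixed ball $\{|\xi|\leq R'\}$. On this ball $\beta_{\xi'}\geq|p'|-C$, by \eqref{eq:superlinear} with $R=R'+1$. So there is $R''$, independent of $j$, such that $|p'|>R''$ implies $1-\varphi_j\leq\beta_{\xi'}/(4n\tau)$ everywhere. By \eqref{eq:heat} again,
\[U_j(\xi')\geq3/4\quad\text{whenever }|\nabla\psi_j(\xi')|>R''.\]

By \eqref{eq:gradient} and Lemma~\ref{lem:C2}, a subsequence of the $U_j$ converges locally uniformly on $X$ to a locally Lipschitz function $U$. The inequality $\sqrt{-1}\,\partial U_j\wedge\bar\partial U_j\leq\omega_j/\tau$ passes to the limit by weak lower semicontinuity, so $|\partial U|^2_\omega\leq1/\tau$ almost everywhere. Fix $o\in E$ with $\xi(o)=0$. Then $U(o)\leq1/4$, while $U\geq3/4$ outside a compact set by Lemma~\ref{lem:proper}. Hence the ball of radius $\sqrt\tau/C$ about $o$ is relatively compact, for an absolute constant $C$. As $\tau$ is arbitrary, $\omega$ is complete.
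\end{proof}

The form $\omega$ is invariant under $U(k)\times U(1)\times U(k)$, so it is toric. Step 4, Lemma~\ref{lem:proper} and Propositions~\ref{prop:nofunctions} and \ref{prop:complete} together prove Theorem~\ref{thm:A}.

\section{Local groups of bounded order}\label{sec:bounded}

A convex subset of $\R^n$ is \emph{lattice-free} if its interior misses $\Z^n$. We use the following theorem of Lov\'asz \cite{Lov89}; a complete proof is in \cite{BCCZ10}.

\begin{theorem}\label{thm:lovasz}
A lattice-free convex set with non-empty interior is contained in a lattice-free set of the form $K+L$, where $K$ is a polytope and $L$ is a rational linear subspace.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $u_i\in\Z^n$ be the primitive generators of the rays, with the sign convention of \S\ref{sec:toric}. Let $\sigma$ be the convex cone they span, and let $m$ bound the orders of the local groups. We must find a non-zero integral linear form that is non-positive on every $u_i$. This is clear if the $u_i$ do not span $\R^n$, so assume that they do.

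On the open orbit, in logarithmic coordinates, $\omega=dd^c\psi$ with $\psi$ convex and $\nabla\psi$ the moment map. The volume form $\omega^n$ is $e^{-\phi}$ times the Haar measure, and $\phi$ is convex because $\Ric(\omega)\geq0$. The function $\ip{\nabla\psi}{u_i}$ increases in the direction $u_i$ to its constant value on $D_i$, so it is bounded above.

Let $v$ be interior to $\sigma$. Then $v$ is a combination, with positive coefficients, of finitely many $u_i$ that span $\R^n$. If $v=0$, this makes the moment map bounded, and $X$ would be compact. So $v\neq0$. Along the ray $\R_{\geq0}v$ the function $\ip{\nabla\psi}{v}$ is bounded below, and hence $\nabla\psi$ is bounded. By properness, the ray accumulates at a point of $X$. This means that $v$ belongs to a cone of the fan.

Write $v=\sum c_iu_i$ in terms of the generators of that cone. As the volume form is smooth and positive in the corresponding chart, the sublinear function $\phi^\infty(v)=\lim_{\tau\to\infty}\phi(\tau v)/\tau$ takes the value $\sum c_i$ at $v$. If $v\in\Z^n$, the $c_i$ have a common denominator at most $m$. Therefore
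\[\phi^\infty(v)\geq1/m\quad\text{for every lattice point $v$ interior to }\sigma.\]
Let $\Pi$ be the convex hull of $0$ and the points $u_i/m$. Since $\phi^\infty(u_i)=1$, we have $\phi^\infty\leq1/m$ on $\Pi$, with strict inequality in the interior by homogeneity. So $\Pi$ is lattice-free.

Take $K+L\supseteq\Pi$ as in Theorem~\ref{thm:lovasz}. The images of the $u_i$ in $\R^n/L$ form a bounded set of lattice points, hence a finite set. The origin is not interior to the image of $\Pi$, since $K+L$ is lattice-free. So these images span a rational polyhedral cone different from $\R^n/L$. Some non-zero integral linear form is non-positive on this cone, as required.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

\subsection{The remaining plurisubharmonic function}
The dual cone of $\Sigma$ is the ray through $(1,0,0)$. Accordingly, $e^s=|x|^2|z|^{2\alpha}$ extends to a continuous non-constant plurisubharmonic function on $X$. If $\alpha$ were rational, a power of it would be a sum of squared moduli of holomorphic functions. So the functions disappear for the same arithmetic reason as in Cousin's examples, and Proposition~\ref{prop:rays} is what makes this compatible with a positive anticanonical bundle.

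\subsection{The smooth case}
By Theorem~\ref{thm:B}, no other choice of fan removes the orbifold points from our construction. A smooth example would have to be non-toric or have no proper moment map, and we do not know whether one exists.

\end{document}
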